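\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Finite-Range Discretizations of Nonlinear Klein-Gordon Models\\ That Preserve the Energy Preserve No Other Local Quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A nearest-neighbor discretization of a nonlinear Klein-Gordon equation is known not to conserve both the usual energy and one particular lattice version of the linear momentum. We remove the restrictions on the stencil, on the dimension and on the form of the momentum. If a coupled finite-range discretization conserves the usual energy, then every conserved lattice sum of a smooth local density is a multiple of that energy plus a constant. This follows from a classification: among coupled scalar lattices with a finite-range potential, only the linear and Toda lattices have a local conservation law beyond the energy and the sum of the velocities. We also prove that analytic nonlinear nearest-neighbor models which conserve the standard momentum have no local conserved energy of any form.
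\end{abstract}

\maketitle

{\it Introduction}.
Lattices of nonlinear oscillators describe dislocations in crystals, arrays of Josephson junctions and heat transport in insulators. They also arise whenever a nonlinear field equation is put on a grid. Their behavior depends strongly on what they conserve. A kink of the continuum Klein-Gordon (KG) equation carries both energy and momentum and travels freely, whereas on the usual lattice it radiates and is eventually trapped \cite{PK}. This has prompted the design of special discretizations, some conserving the energy \cite{Speight} and others a discrete momentum \cite{K03}; see \cite{review} for a survey.

Dmitriev, Kevrekidis and Yoshikawa \cite{DKY} showed that a nonlinear nearest-neighbor chain cannot conserve both the usual energy and the momentum
\begin{equation}
M=\sum_n\dot\phi_n(\phi_{n+1}-\phi_{n-1}). \label{M}
\end{equation}
The same conflict was later found for a nonlocal scheme in which $M$ is imposed as a constraint \cite{KPR}. These results leave open whether a wider stencil, or a better definition of either quantity, would reconcile the two laws.

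The closest general results come from the theory of integrable lattices. Yamilov classified nearest-neighbor chains of Toda type that possess symmetries and conservation laws of high order \cite{Yamilov}. For scalar lattices of arbitrary range that are of first order in time, necessary conditions for an infinite hierarchy of symmetries are known \cite{Adler,MNW}. The exceptional position of the Toda chain has also been studied among nearest-neighbor interactions \cite{SK,KKT} and among exponential ones \cite{KT}. Our question is of a different kind, since it concerns a single additional conservation law, possibly of low order, and an interaction of arbitrary form and range.

Here we determine all coupled scalar lattices with a finite-range potential, in any dimension, that have such a law. No nonlinear KG discretization is among them. We also show that redefining the energy does not help the momentum-conserving models of \cite{K03,DKY}. We borrow from the symmetry approach \cite{Yamilov,Adler} the use of leading coefficients and residues of difference operators. Working inward from the longest-range terms is also the strategy of Shiraishi's proof for quantum spin chains \cite{Shiraishi}. The added ingredients are a divisibility lemma, which treats all ranges and orders at once, and a descent by Galilean boosts. We first state and prove the results, then apply them to the $\phi^4$ model, and close with some open problems.

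\medskip
{\it Setup and Analytical Results}.
Let $\phi_n\in\mathbb R$ and $p_n=\dot\phi_n$ for $n\in\mathbb Z^d$, and write $\partial_n=\partial/\partial\phi_n$. A {\it local function} is a $C^\infty$ function of finitely many of these variables. The operator $S^n$ shifts all site labels by $n$. We consider the models
\begin{equation}
\ddot\phi_n=F_n,\qquad F_n=S^nF, \label{model}
\end{equation}
where $F$ is a local function of $\phi$. A dot denotes the derivative along Eq.~(\ref{model}). A {\it local quantity} is a sum $Q=\sum_nS^n\rho$ over a periodic lattice, with $\rho(\phi,p)$ any local function. It is {\it conserved} if $\dot Q=0$ for every period. The parts of a conserved quantity that are even and odd under $p\to-p$ are conserved separately.

The usual energy is
\begin{equation}
E=\frac12\sum_np_n^2+U(\phi), \label{E}
\end{equation}
with $U$ a local quantity, which may contain many-body terms. Since $\dot E=\sum_np_n(F_n+\partial_nU)$, it is conserved exactly when $F_n=-\partial_nU$. The model is then called {\it potential}. We call a conserved quantity of such a model {\it trivial} if it is a linear combination of a constant, $E$ and $P=\sum_np_n$.

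The model is {\it coupled} if some $\partial_jF$ with $j\neq0$ is not identically zero, and each such derivative that is not identically zero is nonzero on a dense set. For real-analytic $F$ this only says that the sites interact.

\medskip
{\bf Theorem 1.} {\it A coupled potential model on $\mathbb Z^d$ has a nontrivial local conserved quantity if and only if $F$ is affine or is the Toda force
\begin{equation}
F=\frac c\kappa\left[e^{\kappa(\phi_j-\phi_0)}-e^{\kappa(\phi_0-\phi_{-j})}\right] \label{Toda}
\end{equation}
for some lattice vector $j\neq0$ and constants $c,\kappa\neq0$.}
\medskip

A discretization of $\phi_{tt}=\nabla^2\phi-V'(\phi)$ has $F=-V'(\phi)$ on uniform states. If $V'$ is not affine, then $F$ is not affine. It is not the Toda force either, since that vanishes on uniform states. Nor is $P$ conserved. This gives our main conclusion.

\medskip
{\bf Corollary.} {\it If a coupled finite-range discretization (\ref{model}) of a nonlinear KG equation conserves $E$, then each of its local conserved quantities is a multiple of $E$ plus a constant. In particular, no nonzero local quantity that is odd in the velocities, and hence no local momentum, is conserved.}
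\medskip

The second theorem exchanges the roles of energy and momentum.

\medskip
{\bf Theorem 2.} {\it Let $d=1$, and let $F(\phi_{-1},\phi_0,\phi_1)$ be real-analytic on $\mathbb R^3$ and not affine. If $M$ is conserved, then every local conserved quantity that is even in the velocities is constant.}
\medskip

Both proofs rest on two identities for the second derivatives of a conserved $Q$. We take $d=1$ except in Step 6 below, and define
\[
A_{ij}=\frac{\partial^2Q}{\partial p_i\partial p_j},\quad
B_{ij}=\partial_j\frac{\partial Q}{\partial p_i},\quad
G_{ij}=\partial_i\partial_jQ,\quad
J_{ij}=\partial_jF_i,\quad
T_{ij}=\sum_n\frac{\partial Q}{\partial p_n}\,\partial_i\partial_jF_n .
\]
For large periods the entries do not depend on the period, so we regard these as infinite banded matrices. Differentiating $\dot Q=0$ twice gives
\begin{equation}
\dot A+B+B^{\sf T}=0,\qquad \dot B+G+AJ=0,\qquad \dot G+J^{\sf T}B+B^{\sf T}J+T=0. \label{hess}
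\end{equation}
Put $N=(B-B^{\sf T})/2$, so that $B=N-\dot A/2$. The symmetric part of the second equation is $2G=\ddot A-AJ-J^{\sf T}A$. Its antisymmetric part and the third equation become
\begin{align}
J^{\sf T}A-AJ&=2\dot N, \label{I}\\
J^{\sf T}N-NJ&=\dot AJ+J^{\sf T}\dot A+\tfrac12(A\dot J+\dot J^{\sf T}A)-\tfrac12\dddot A-T. \label{II}
\end{align}
The matrix $A$ has the same parity in $p$ as $Q$, and $N$ has the opposite parity.

Each of these matrices $X$ is determined by its diagonals $X_j\equiv X_{0j}$, and products are given by $(XY)_j=\sum_iX_i\,S^iY_{j-i}$. The degree $\deg X$ is the largest $j$ with $X_j\not\equiv0$, and $\deg0=-\infty$. We set
\[
R=\deg J\geq1,\qquad a=J_R,\qquad \Delta=S^R-1,\qquad m=\max(\deg A,\deg N).
\]

To allow division, let ${\cal F}$ be the ring of functions of finitely many variables that are smooth on an open dense set, with two functions identified if they agree on such a set. We say that $f\in{\cal F}$ {\it involves} site $n$ if its derivative in $\phi_n$ or $p_n$ is not identically zero. If the leftmost and rightmost sites involved in $f$ are $i$ and $j$, those involved in $\Delta f$ are $i$ and $j+R$. Thus $\Delta f=0$ implies that $f$ involves no site, and that $f$ is constant if it is smooth everywhere. The operators
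\[
{\cal E}_i=\sum_jS^{-jR}\frac{\partial}{\partial p_{i+jR}}
\]
annihilate $\Delta{\cal F}$, because the sum telescopes.

\medskip
{\bf Lemma 1.} {\it Let $f$ and $g$ be local functions of $\phi$ that are nonzero on dense sets. If a local function $k\not\equiv0$ satisfies $f\,S^Rk=g\,k$, then $k$ is independent of $p$ and is nonzero on a dense set.}

{\it Proof.} Iterating $t$ times gives $f_t\,S^{tR}k=g_t\,k$, where $f_t$ and $g_t$ are products of shifts of $f$ and $g$. For large $t$, the functions $k$ and $S^{tR}k$ have no variable in common. Differentiating in a velocity $p_i$ that occurs in $k$ gives $g_t\,\partial k/\partial p_i=0$. If $k$ vanished on an open set, there would be an open set on which $k=0$ and $S^{tR}k\ne0$, and $f_t$ would vanish there. $\square$

\medskip
{\bf Lemma 2.} {\it Let $m\ge1$, and let $u,v\in{\cal F}$ satisfy $\Delta v=(S^m-1)u$. Suppose that
\begin{equation}
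v\in\Delta{\cal F}\qquad\text{or}\qquad 4v+(1+S^m)u\in\Delta{\cal F}. \label{alt}
\end{equation}
Then ${\cal E}_iu=0$ for every $i$.}

{\it Proof.} Applying $\Delta$ to (\ref{alt}) gives $\Gamma(S)u\in\Delta^2{\cal F}$, where
\[
\Gamma(\zeta)=\zeta^m-1\qquad\text{or}\qquad\Gamma(\zeta)=4(\zeta^m-1)+(\zeta^m+1)(\zeta^R-1),
\]
respectively. If $\zeta^R=1$ and $\Gamma(\zeta)=0$, then $\zeta^m=1$, and $\zeta\Gamma'(\zeta)$ equals $m$ or $4m+2R$. So no $R$th root of unity is a double root of $\Gamma$, and the greatest common divisor of $\Gamma$ and $\Delta^2$ divides $\Delta$. Therefore $\Delta=\Gamma_1\Gamma+\Gamma_2\Delta^2$ for some real polynomials $\Gamma_1,\Gamma_2$ in $S$. It follows that $\Delta u=\Delta^2f$ for some $f\in{\cal F}$. Then $u-\Delta f$ involves no site, and ${\cal E}_iu=0$. $\square$

\medskip
We now prove Theorem 1. Here $J^{\sf T}=J$. If $F$ is affine, then $J$ is constant and commutes with the antisymmetric matrix $S-S^{-1}$, so $M$ is conserved (along any axis when $d>1$). The nontrivial quantity of the Toda lattice will appear in Step 5. It remains to show that a non-affine $F$ with a nontrivial conserved $Q$ has the form (\ref{Toda}).

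Let $r$ be the largest index for which $J_r$ is not constant, so that $0\le r\le R$, and put $b=J_r$. This function depends only on $\phi_0,\dots,\phi_r$. Indeed, $\partial_ib=\partial_rJ_{0i}=0$ for $i>r$, and $\partial_ib=\partial_0J_{ir}=0$ for $i<0$. Also, $\partial_i\partial_jF_n=\partial_nJ_{ij}$ shows that $\deg T\le r$.

If $A=N=0$, then $B=G=0$, so $Q$ is a combination of a constant, $P$ and $\sum_n\phi_n$. Conservation excludes the last term, and $Q$ is trivial. A nontrivial $Q$ therefore has a positive {\it weight}, defined as
\[
\max(2\deg A+1,\;2\deg N).
\]
We choose a nontrivial $Q$ of least weight. Replacing it by its even or odd part, we may assume that it has a definite parity.

\medskip
{\it Step 1: the leading diagonal.}
If $\deg A=m$, put $k=A_m$ and take diagonal $m+R$ of Eq.~(\ref{I}). If $\deg A<m$, then $m=\deg N\geq1$; put $k=N_m$ and take diagonal $m+R$ of Eq.~(\ref{II}). In both cases the right side does not contribute, and
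\begin{equation}
a\,S^Rk=k\,S^ma. \label{lead}
\end{equation}
By Lemma 1, $k$ is independent of $p$, and so it is even. Consequently $k=A_m$ if $Q$ is even, while $k=N_m$ and $\deg A<m$ if $Q$ is odd. If $m=0$, Eq.~(\ref{lead}) makes $k$ constant, and $Q-kE$ has $A=N=0$. Hence $m\ge1$.

\medskip
{\it Step 2: the case $r<R$ is impossible.}
In this case $a$ is a nonzero constant. By Eq.~(\ref{lead}) so is $k$, and we normalize $k=1$. Let $X=A$ if $Q$ is even and $X=N$ if $Q$ is odd. Let $s<m$ be the largest index of a nonconstant diagonal of $X$, with $s=-\infty$ if there is none. Put $D=\max(s+R,\,m+r)$.

Write $J=J^c+J'$ and $X=X^c+X'$, where $J^c$ and $X^c$ consist of the constant diagonals above $r$ and $s$, respectively. Then $[J^c,X^c]=0$. The commutator $[J',X^c]$ has degree $m+r$, with leading diagonal $-(S^m-1)b\not\equiv0$. If $X'\ne0$, then $[J^c,X']$ has degree $s+R$, with leading diagonal $a\Delta X_s\not\equiv0$. Finally, $\deg[J',X']\le r+s<D$. Therefore
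\begin{equation}
\deg[J,X]<D\quad\Longrightarrow\quad s+R=m+r\ \ \text{and}\ \ a\Delta X_s=(S^m-1)b. \label{cancel}
\end{equation}
Note also that a nonzero matrix $Z$ that is odd in $p$ has a nonconstant leading diagonal, so $\deg[J,Z]=\deg Z+R$.

Suppose that $Q$ is odd. Then $A$ is odd, and Eq.~(\ref{I}) gives $\deg A+R\le s$. The right side of Eq.~(\ref{II}) thus has degree at most $\max(s,r)<D$, so (\ref{cancel}) applies. Diagonal $s$ of Eq.~(\ref{I}) reads
\[
a\Delta A_{s-R}=2\dot X_s .
\]

Suppose that $Q$ is even. Then $N$ is odd. The right side of Eq.~(\ref{II}) has degree at most $D$, so $\deg N\le D-R$. By Eq.~(\ref{I}), (\ref{cancel}) applies again. Diagonal $D$ of Eq.~(\ref{II}) reads
\[
a\Delta N_s=a(1+S^R)\dot X_s+\tfrac12(1+S^m)\dot b .
\]

Since $1+S^R=2+\Delta$, in both cases Lemma 2 applies to $u=\dot b$ and $v=a\dot X_s$. But $\dot b=\sum_{i=0}^rp_i\partial_ib$ and $r<R$, so ${\cal E}_i\dot b=\partial_ib$ for $0\le i\le r$. Hence $b$ is constant, contrary to its definition.

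\medskip
{\it Step 3: the form of the outermost coupling.}
We now have $r=R$, so $a$ is not constant. Put $u=\dot a/a$ and $v=\dot k/k$. The logarithmic time derivative of Eq.~(\ref{lead}) is $\Delta v=(S^m-1)u$.

If $Q$ is odd, then $\deg A\le m-R$. Otherwise, diagonal $\deg A+R$ of Eq.~(\ref{I}) and Lemma 1 would make the leading diagonal of $A$ independent of $p$, although it is odd. Dividing diagonal $m$ of Eq.~(\ref{I}) by $k$ and using Eq.~(\ref{lead}), we find
\begin{equation}
\Delta z=2v,\qquad z\equiv A_{m-R}\,(S^{m-R}a)/k . \label{zodd}
\end{equation}
If $Q$ is even, we divide diagonal $m+R$ of Eq.~(\ref{II}) by $kS^ma=aS^Rk$ and find
\begin{equation}
\Delta z=(1+S^R)v+\tfrac12(1+S^m)u,\qquad z\equiv N_m/k . \label{zeven}
\end{equation}
In both cases $z$ is odd in $p$, and Lemma 2 gives ${\cal E}_iu=0$.

For $0<i<R$ this says that $\partial_ia=0$, so $a=a(\phi_0,\phi_R)$. For $i=0$ it says that $\partial_0(a\,S^{-R}a)=0$. These identities hold on a dense set, and hence everywhere. Thus $a(w,x)a(x,y)$ does not depend on $x$. Fix $w$ so that this product is nonzero for some $y$. Then $a(w,x)$ has no zeros as a function of $x$, and $a(w,x)a(x,y)=a(w,w)a(w,y)$ for all $x,y$. With $\eta(x)=\ln|a(w,x)|$, which is smooth and nonconstant, we obtain
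\begin{equation}
a=c\,e^{\eta(\phi_R)-\eta(\phi_0)},\qquad k=e^{\eta(\phi_m)-\eta(\phi_0)} . \label{ak}
\end{equation}
The second formula holds after rescaling $Q$, because Eq.~(\ref{lead}) shows that $\Delta$ annihilates $k\,e^{\eta(\phi_0)-\eta(\phi_m)}$.

Write $\dot\eta=\eta'(\phi_0)p_0$. Then $u=\Delta\dot\eta$ and $v=(S^m-1)\dot\eta$, and either of Eqs.~(\ref{zodd}) and (\ref{zeven}) gives $v\in\Delta{\cal F}$. If $R$ did not divide $m$, we would have ${\cal E}_0v=-\eta'(\phi_0)\not\equiv0$. Hence $m=\ell R$, and $S^m-1=\Delta\sigma$ with $\sigma=\sum_{i=0}^{\ell-1}S^{iR}$. Since $z$ is smooth and odd, the two equations yield
\begin{equation}
z=\Pi(S)\dot\eta,\qquad
\Pi=\begin{cases}2\sigma,&Q\text{ odd},\\ (1+S^R)\sigma+\frac12(1+S^m),&Q\text{ even}.\end{cases} \label{z}
\end{equation}
In both cases $\Pi(1)>0$.

\medskip
{\it Step 4: $Q$ is odd and $m=R$.}
Assume instead that $Q$ is even, or that it is odd with $m\ge2R$. We first show that $P$ is conserved.

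Consider formal matrices with finitely many diagonals above the main one and possibly infinitely many below it. For any two of them,
\[
[Y,Z]_0=\sum_j(S^j-1)(Z_{-j}\,S^{-j}Y_j)
\]
is a finite sum whose lattice sum vanishes. Again let $X=A$ for even $Q$ and $X=N$ for odd $Q$. Its leading diagonal $k$ has no zeros, so $X$ has a formal inverse. By Eq.~(\ref{I}) or (\ref{II}), respectively, $\deg[J,X]\le m$. The main diagonal of $[JX^{-1},X]=[J,X]X^{-1}$ is then $[J,X]_m/k$, so this function has vanishing lattice sum.

We evaluate it at $p=0$, where $z$, $\dot k$ and $\dot J$ vanish. For even $Q$, Eq.~(\ref{I}) gives $2\dot z$. For odd $Q$, Eq.~(\ref{II}) gives $(1+S^R)\dot z$, because $\deg T\le R<m$. At $p=0$ we also have $\dot z=\Pi(S)[\eta'(\phi_0)F]$. Hence
\begin{equation}
\sum_n\eta'(\phi_n)F_n=0 . \label{res}
\end{equation}
Applying $\partial_0\partial_R$, and using $\partial_0\partial_RF_n=\partial_na$ and Eq.~(\ref{ak}), we get
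\[
\eta''(\phi_0)+\eta''(\phi_R)-\eta'(\phi_0)^2+\eta'(\phi_R)^2=0 .
\]
Setting $\phi_R=\phi_0$ shows that $\eta'$ is a constant $\kappa\neq0$. Equation (\ref{res}) becomes $\sum_nF_n=0$.

Now let $\theta=\sum_n\partial_n$ and $\beta=\sum_n\partial/\partial p_n$, which generate uniform shifts of the field and Galilean boosts. Since $\theta F_n=\partial_n\sum_jF_j=0$, we have
\[
[\theta,d/dt]=0,\qquad[\beta,d/dt]=\theta .
\]
Both operators act entrywise on $A$ and $N$, and both annihilate $k=e^{\kappa(\phi_m-\phi_0)}$. Hence $\theta Q$ and $\beta Q$ have smaller weight than $Q$.

The quantity $\theta Q$ is conserved, so it is trivial by the choice of $Q$. On a uniform state with common velocity $\xi$, all the forces vanish and $0=\dot Q=\xi\,\theta Q$. Thus $\theta Q$ vanishes on all uniform states. The only trivial quantity with this property is zero, so $\theta Q=0$.

It follows that $\beta Q$ is conserved, and so it is trivial as well. Then $\beta N=0$, and $\beta A$ is a multiple of the identity. The definitions of $z$ now give $\beta z=0$, where for odd $Q$ we use $m-R\geq1$. This contradicts Eq.~(\ref{z}), by which $\beta z=\kappa\Pi(1)\ne0$.

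\medskip
{\it Step 5: the model is the Toda lattice.}
For odd $Q$ with $m=R$, the matrix $A$ is diagonal, and Eq.~(\ref{z}) gives $cA_0=2\eta'(\phi_0)p_0$. Thus $cQ$ equals $\sum_n\eta'(\phi_n)p_n^3/3$ plus terms linear in $p$. The terms of $\dot Q$ that are quartic in $p$ force $\eta'$ to be a constant $\kappa\ne0$. After multiplication by $c/\kappa$,
\begin{equation}
Q=\sum_n\left[\tfrac13p_n^3+Y_n(\phi)\,p_n\right],\qquad N_R=a/\kappa,\qquad\deg N=R, \label{cubic}
\end{equation}
where $Y_n=S^nY_0$ are local functions. Conservation of this $Q$ is equivalent to
\begin{equation}
F_n=-\partial_nY_n,\qquad \partial_jY_n=-\partial_nY_j\quad(j\ne n),\qquad\sum_nY_nF_n=0 . \label{cond}
\end{equation}
In particular $N_{nj}=\partial_jY_n$ for $j\neq n$.

For distinct $i,j,n$, the expression $\partial_i\partial_jY_n$ is symmetric in $i,j$ and antisymmetric in $j,n$, so it vanishes. Thus $N_{nj}$ depends only on $\phi_n$ and $\phi_j$. The symmetry of $J_{nj}=-\partial_nN_{nj}$ then gives $N_j=\nu_j(\phi_j-\phi_0)$ for some functions $\nu_j$. The last condition in (\ref{cond}) is $\sum_n\partial_n(Y_n^2)=0$. Differentiating it at three distinct sites $i,j,n$ gives
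\begin{equation}
\partial_i^2(N_{ij}N_{in})+\partial_j^2(N_{ji}N_{jn})+\partial_n^2(N_{ni}N_{nj})=0, \label{three}
\end{equation}
a three-body functional equation of the kind familiar from integrable particle systems \cite{OP}.

Let $0<j<R$. For the sites $-j,0,R$, only one term of Eq.~(\ref{three}) survives, because $N_{-j,R}=0$. It shows that $\nu_j(x)$ is $e^{\kappa x}$ times an affine function. For the sites $0,j,R$, the three terms are then polynomials multiplied by
\[
e^{\kappa(\phi_j+\phi_R-2\phi_0)},\qquad e^{\kappa(\phi_R-\phi_0)},\qquad e^{\kappa(2\phi_R-\phi_0-\phi_j)},
\]
so each of them vanishes. The operator $\partial_0^2$ is injective on polynomial multiples of the first exponential. Hence $\nu_j=0$.

We are left with
\[
Y_n=\varepsilon_n+\varepsilon_{n-R}+g(\phi_n),\qquad
F_n=\kappa(\varepsilon_n-\varepsilon_{n-R})-g'(\phi_n),\qquad
\varepsilon_n=\frac c{\kappa^2}\,e^{\kappa(\phi_{n+R}-\phi_n)},
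\]
for some function $g$. In $\sum_nY_nF_n$ the terms quadratic in $\varepsilon$ telescope, and
\[
0=\partial_0\partial_R\sum_nY_nF_n=\kappa\varepsilon_0\left[(\partial_R+\kappa)^2g(\phi_R)-(\partial_0-\kappa)^2g(\phi_0)\right].
\]
At $\phi_R=\phi_0$ the bracket equals $4\kappa g'$. Thus $g'=0$, and $F$ is the Toda force (\ref{Toda}). Conversely, with $g=0$ all the conditions (\ref{cond}) hold, for any lattice vector in place of $R$. Equation (\ref{cubic}) is then the familiar cubic integral of the Toda lattice \cite{HF}.

\medskip
{\it Step 6: higher dimensions.}
Let $Q$ be conserved on $\mathbb Z^d$. Choose a cube centered at the origin that contains all sites involved in $F$, $\partial_0Q$ and $\partial Q/\partial p_0$. For a large integer $K$, the map $\pi(n)=n_1+Kn_2+\dots+K^{d-1}n_d$ is injective on this cube.

States that depend on $n$ only through $\pi(n)$ form an invariant set. Replacing each site label $n$ by $\pi(n)$ therefore turns the model into a finite-range chain, and turns $\rho$ into the density of a conserved quantity of that chain. Since $\pi$ is additive, this replacement commutes with forming the gradient $\partial_0Q=\sum_nS^{-n}\partial_n\rho$. The same holds for $\partial Q/\partial p_0$ and $\partial_0U$, so the chain is potential. On $F$ and on the gradient of $Q$, the replacement only renames variables. In particular, the chain is coupled.

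If the force of the chain is affine or of Toda form, then so is $F$. Otherwise, Steps 1--5 give $\partial Q/\partial p_0=c_1+c_2p_0$ and $\partial_0Q=-c_2F$ after the renaming, and hence also before it. Then $Q-c_1P-c_2E$ is constant. This completes the proof of Theorem 1. $\square$

\medskip
We turn to Theorem 2. Write $x=\phi_{-1}$, $y=\phi_1$, $a=\partial_yF$ and $\bar a=\partial_xF$, with $\phi_0$ as a parameter. Applying $\partial_x\partial_y$ to $\dot M=\sum_nF_n(\phi_{n+1}-\phi_{n-1})=0$ gives $\partial_x\partial_y[(y-x)F]=0$. Since $(y-x)F$ vanishes at $x=y$, it equals $\Phi(y)-\Phi(x)$ for some $\Phi$, as in \cite{K03}. Consequently
\begin{equation}
\bar a(x,y)=a(y,x),\qquad (y-x)\,\partial_xa=a-\bar a,\qquad a(x,x)=\tfrac12\Phi''(x). \label{epd}
\end{equation}

The function $a$ is not constant. Otherwise $F=a(x+y)+g(\phi_0)$, and $0=\partial_0\partial_1\dot M=g'(\phi_0)-g'(\phi_1)$ would make $F$ affine. We also recover the fact \cite{DKY} that the model is not potential. Indeed, $a=S\bar a$ would give $\partial_xa=0$, then $a=\bar a$ by (\ref{epd}), and finally $a=Sa$.

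Let $Q$ be even and conserved. We use Eqs.~(\ref{I}) and (\ref{II}) with $R=1$, $J_1=a$ and $(J^{\sf T})_1=S\bar a$. Here $\deg T\le2$, and $\deg T\le1$ if $\partial_xa\equiv0$.

\medskip
{\it Case 1: $m\ge2$, or $m=1$ and $\partial_xa\equiv0$.}
Then $\deg T\le m$. As in Step 1, $k=A_m$ is independent of $p$, is nonzero on a dense set, and satisfies $(S\bar a)(Sk)=k\,S^ma$. Put $u=\dot a/a$, $\bar u=\dot{\bar a}/\bar a$ and $v=\dot k/k$. This relation and diagonal $m+1$ of Eq.~(\ref{II}) give
\[
\Delta v=S^mu-S\bar u,\qquad\Delta(N_m/k)=(1+S)v+\tfrac12(S^mu+S\bar u).
\]
Hence $2v+u\in\Delta{\cal F}$. We apply $S^{-1}\Delta$ and use $S^j\equiv1+j\Delta$ modulo $\Delta^2$, obtaining
\begin{equation}
2(u-\bar u)+(2m-1)\Delta u=\Delta^2f,\qquad f\in{\cal F}. \label{second}
\end{equation}
The left side involves only the sites $-1,\dots,2$, so $f$ involves only the sites $-1$ and $0$. Differentiating Eq.~(\ref{second}) in $p_2$ and $\phi_0$ therefore gives $\partial_x\partial_y\ln|a|=0$.

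Fix any $\phi_0$ for which $a\not\equiv0$. By analyticity, $a=\alpha(x)\gamma(y)$ with $\alpha$ and $\gamma$ analytic on $\mathbb R$. The identity $\partial_xa=\partial_y\bar a$ reads $\alpha'(x)\gamma(y)=\alpha'(y)\gamma(x)$. If $\alpha'\not\equiv0$, then $\gamma$ is proportional to $\alpha'$, and (\ref{epd}) becomes
\[
(y-x)\alpha'(x)\alpha'(y)=\alpha(x)\alpha'(y)-\alpha(y)\alpha'(x).
\]
Fix $y$ with $\alpha'(y)\ne0$, and put $x_*=y+\alpha(y)/\alpha'(y)$. The last equation says that $(x-x_*)\alpha(x)$ is constant. It vanishes at $x_*$, so $\alpha\equiv0$, which is false.

Thus $\partial_xa\equiv0$, and by (\ref{epd}), $a=\bar a$ depends on $\phi_0$ alone. The left side of Eq.~(\ref{second}) now involves only the sites $0$ and $1$, so $f$ involves none. Differentiating in $p_1$ shows that $a$ is constant. Case 1 is therefore impossible.

\medskip
{\it Case 2: all remaining possibilities.}
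Now $m\le1$, so $A$ and $B$ are tridiagonal. Put $k=A_1$, which may vanish. Diagonal 2 of Eq.~(\ref{I}) gives
\begin{equation}
\bar a\,k=a\,S^{-1}k, \label{low}
\end{equation}
so $k$ is independent of $p$ by Lemma 1. Equality of the mixed third derivatives of $Q$ then shows that $k$ depends only on $\phi_0,\phi_1$, and that $A_0$ depends only on $p_0,\phi_0,\phi_{\pm1}$. Put $\mu=\partial A_0/\partial p_0$. Differentiating the entries $(0,1)$, $(-1,0)$ and $(0,0)$ of the first equation in (\ref{hess}) with respect to $p_0$ gives
\begin{equation}
\partial_1A_0=-2\partial_0k,\qquad\partial_{-1}A_0=-2\partial_0S^{-1}k,\qquad\dot\mu=-3\partial_0A_0 . \label{A0}
\end{equation}
By the first two relations, $\mu$ depends only on $\phi_0$ and $p_0$. Applying $\partial_{\pm1}$ to the third, we get
\begin{equation}
a\,\frac{\partial\mu}{\partial p_0}=6\,\partial_0^2k,\qquad\bar a\,\frac{\partial\mu}{\partial p_0}=6\,\partial_0^2S^{-1}k . \label{mu}
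\end{equation}

Suppose that $k\not\equiv0$. Then $m=1$, and $\partial_xa\not\equiv0$ because we are not in Case 1. Applying $\partial_x$ to the first equation in (\ref{mu}) gives $\partial\mu/\partial p_0=0$, so $k$ is affine in each of its two arguments. Fix $\phi_0$ such that none of $\partial_xa$, $k=\gamma(y)$ and $S^{-1}k=\alpha(x)$ vanishes identically. On the line $x=y$ we have $a=\bar a=\Phi''/2\not\equiv0$, so Eq.~(\ref{low}) shows that the affine functions $\alpha$ and $\gamma$ coincide. Hence $\bar a/a=\gamma(x)/\gamma(y)$, and (\ref{epd}) gives $\partial_x\ln|a|=\gamma'/\gamma(y)$. It follows that
\[
-\frac{\gamma'^2}{\gamma(y)^2}=\partial_x\partial_y\ln|a|=\partial_x\partial_y\ln|\bar a|=-\frac{\gamma'^2}{\gamma(x)^2}.
\]
This forces $\gamma'=0$ and thus $\partial_xa\equiv0$, a contradiction.

Therefore $k=0$. By (\ref{mu}), $\mu$ is independent of $p_0$, and since it is odd, it vanishes. By (\ref{A0}), $A_0$ is constant, so $Q=\frac12A_0\sum_np_n^2+U(\phi)$ for some local quantity $U$. Conservation requires $A_0F_n=-\partial_nU$. The model is not potential, so $A_0=0$ and $U$ is constant. This proves Theorem 2. $\square$

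\medskip
{\it Model Comparison}.
Take $V=(1-\phi^2)^2/4$, and write $\delta^2\phi_n=\phi_{n+1}-2\phi_n+\phi_{n-1}$ and $C=1/h^2$, where $h$ is the lattice spacing. The three discretizations compared in \cite{DKY} are
\begin{align}
\ddot\phi_n&=C\delta^2\phi_n+\phi_n-\phi_n^3, \label{m1}\\
\ddot\phi_n&=\left(C+\tfrac16\right)\delta^2\phi_n+\phi_n-\tfrac1{18}\left[2\phi_n^3+(\phi_n+\phi_{n-1})^3+(\phi_n+\phi_{n+1})^3\right], \label{m2}\\
\ddot\phi_n&=C\delta^2\phi_n+\phi_n-\tfrac12\phi_n^2(\phi_{n-1}+\phi_{n+1}). \label{m3}
\end{align}
For the standard model (\ref{m1}), the coupling $a=C$ is constant, and Step 2 excludes a second conservation law. That step also covers every higher-order finite-difference Laplacian and every smooth nonquadratic $V$, including the sine-Gordon potential. For Speight's model (\ref{m2}), the coupling $a=C+[1-(\phi_0+\phi_1)^2]/6$ is not of the form (\ref{ak}), so Step 3 excludes a second law. The absence of a Peierls-Nabarro barrier in this model thus does not come from a hidden local momentum. Model (\ref{m3}) conserves $M$ and falls under Theorem 2. The self-acceleration of its kinks reported in \cite{DKY} therefore takes place without any conserved local energy, standard or modified.

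Theorem 1 also applies outside the KG family. It has been asked, for example, whether the Toda chain remains integrable when harmonic pinning is added \cite{LS}. By the theorem, its local conserved quantities, as defined here, are spanned by the energy and constants.

The finite range in Theorem 1 cannot be replaced by decay faster than every power, as the usual dealiasing of spectral methods \cite{Orszag} shows. Let $\chi$ be a convolution with a real, smooth, even symbol, supported in the wave numbers $|q|\le\pi/4$ and equal to $1$ near $q=0$. Let $\Lambda$ be a real antisymmetric convolution whose smooth periodic symbol equals $iq$ for $|q|\le\pi/4$. Both kernels decay faster than every power. For the quartic $V$ above, take
\[
U=\sum_n\left[\tfrac C2(\phi_{n+1}-\phi_n)^2+V(\psi_n)\right],\qquad\psi=\chi\phi,\qquad\tilde M=\sum_np_n(\Lambda\phi)_n .
\]
On a ring, $\psi_n$ samples a trigonometric polynomial $\psi(x)$ with $|q|\le\pi/4$, and $(\Lambda\psi)_n=\psi'(n)$. Hence $-d\tilde M/dt$ is the lattice sum of $dV(\psi(x))/dx$. This function contains only wave numbers $0<|q|\le\pi$, so the sum vanishes. Both $E$ and $\tilde M$ are conserved.

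Some nondegeneracy of the coupling is needed as well. Let $U=\sum_n[\phi_n^2/2+g(\phi_n)g(\phi_{n+1})]$, with $g$ smooth and zero on $[-1,1]$. Then $\sum_nf(p_n^2+\phi_n^2)$ is conserved for every smooth $f$ that vanishes on $[1,\infty)$.

\medskip
{\it Conclusions and Future Challenges}.
The conflict between energy and momentum on a lattice does not come from the three-point stencil or from the choice (\ref{M}). In every dimension and for every finite range, a coupled nonlinear KG discretization that conserves the usual energy has no further local conservation law. Among all coupled scalar potential lattices, a single nontrivial law already forces the model to be linear or of Toda type. In the other direction, analytic nonlinear nearest-neighbor models that conserve $M$ admit no local energy.

Several questions remain. We have not extended Theorem 2 to wider stencils, nor treated the case in which the kinetic energy and the momentum are both nonstandard. Velocity-dependent forces and densities that depend explicitly on the site also lie outside our setting. For fields with several components, internal symmetries give additional laws, so the classification must take a different form. Finally, it would be useful to know whether Theorem 1 persists for exponentially decaying densities, which lie between the strictly local case settled here and the example above.

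\begin{thebibliography}{99}
\bibitem{PK} M. Peyrard and M. D. Kruskal, Physica D {\bf 14}, 88 (1984).
\bibitem{Speight} J. M. Speight, Nonlinearity {\bf 10}, 1615 (1997).
\bibitem{K03} P. G. Kevrekidis, Physica D {\bf 183}, 68 (2003).
\bibitem{review} S. V. Dmitriev and P. G. Kevrekidis, arXiv:1810.10779.
\bibitem{DKY} S. V. Dmitriev, P. G. Kevrekidis and N. Yoshikawa, J. Phys. A {\bf 39}, 7217 (2006); arXiv:nlin/0506002.
\bibitem{KPR} P. G. Kevrekidis, V. Putkaradze and Z. Rapti, arXiv:1503.05516.
\bibitem{Yamilov} R. Yamilov, J. Phys. A {\bf 39}, R541 (2006).
\bibitem{Adler} V. E. Adler, arXiv:1406.1522; arXiv:1408.5726.
\bibitem{MNW} A. V. Mikhailov, V. S. Novikov and J. P. Wang, Commun. Math. Phys. {\bf 393}, 1063 (2022).
\bibitem{SK} K. Sawada and T. Kotera, Prog. Theor. Phys. Suppl. {\bf 59}, 101 (1976).
\bibitem{KKT} V. Kaloshin, I. Koval and D. Tsodikovich, arXiv:2611.34251.
\bibitem{KT} V. V. Kozlov and D. V. Treschev, Math. USSR-Izv. {\bf 34}, 555 (1990).
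\bibitem{Shiraishi} N. Shiraishi, Europhys. Lett. {\bf 128}, 17002 (2019).
\bibitem{OP} M. A. Olshanetsky and A. M. Perelomov, Phys. Rep. {\bf 71}, 313 (1981).
\bibitem{HF} M. H\'enon, Phys. Rev. B {\bf 9}, 1921 (1974); H. Flaschka, Phys. Rev. B {\bf 9}, 1924 (1974).
\bibitem{LS} J. L. Lebowitz and J. A. Scaramazza, arXiv:1801.07153.
\bibitem{Orszag} S. A. Orszag, J. Atmos. Sci. {\bf 28}, 1074 (1971).
\end{thebibliography}

\end{document}
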